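\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Eb}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Uc}{\mathcal U}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Fc}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Leb}{Leb}

\begin{document}

\title{Uniqueness and non-uniqueness for almost every\\ scalar ordinary differential equation}
\author{Claude}
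\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Orlicz proved in 1932 that $\dot x=F(t,x)$ has unique solutions for a Baire generic continuous $F$. For scalar equations, we determine whether the same holds for almost every $F$, in the sense of prevalence. In the space of continuous functions, uniqueness is neither prevalent nor shy. In fact, given any $\sigma$-compact family of continuous fields, for instance all the H\"older continuous ones, adding a single generic continuous field restores uniqueness for the whole family. Among fields that are $\alpha$-H\"older in space, with $0<\alpha<1/2$, uniqueness is shy: almost every equation has merging and branching solutions in every open set. The threshold $1/2$ is sharp. The continuous case is treated with a finite network of barriers, and the H\"older case with a Zvonkin transform and a martingale estimate.
\end{abstract}

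\section{Introduction}

We ask how typical uniqueness is for the scalar equation
\begin{equation}\label{eq:ode}
\dot x(t)=F(t,x(t)),\qquad t\in[0,1],
\end{equation}
where
\begin{itemize}
\item $F:[0,1]\times\R\to\R$ is continuous and $1$-periodic in $x$;
\item uniqueness means that two solutions which agree at one time agree at all times.
\end{itemize}
By Peano's theorem, every local solution extends to $[0,1]$. Uniqueness may fail at every point, as shown by Lavrentieff \cite{Lav}. On the other hand, Orlicz \cite{Orl} proved that the fields for which it fails form a set of first category.

Category and measure often disagree, so it is natural to ask whether uniqueness holds for \emph{almost every} $F$. The standard translation-invariant meaning of ``almost every'' in a Banach space is prevalence, introduced by Christensen \cite{Chr} and by Hunt, Sauer and Yorke \cite{HSY}. In this paper we answer the question in two settings. (i) For continuous fields, neither uniqueness nor non-uniqueness is prevalent. (ii) For fields that are $\alpha$-H\"older in $x$, with $0<\alpha<1/2$, non-uniqueness is prevalent.

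\subsection{Typical uniqueness for differential equations: state of the art}

Orlicz's theorem has many extensions, for instance to Banach spaces by Lasota and Yorke \cite{LY}. The usual argument is that Lipschitz fields are dense and that approximate uniqueness is an open condition. It gives no information on the measure of the set it produces. Residual subsets of $C([0,1])$ that are neither shy nor prevalent were found by Zaj\'{\i}\v cek \cite{Zaj} and by Balka, Darji and Elekes \cite{BDE}, in connection with derivatives and level sets.

Positive results of measure-theoretic type come from regularization by noise, which goes back to Zvonkin \cite{Zv}. Catellier and Gubinelli \cite{CG} showed that a fractional Brownian motion of index $H$ restores uniqueness for $\alpha$-H\"older drifts with $\alpha>1-1/(2H)$. Galeati and Gubinelli \cite{GGu} showed that a prevalent additive path regularizes a given drift. Galeati and Gerencs\'er \cite{GGe} constructed flows for all non-integer $H>0$. For $H>1$ the noise is a continuous perturbation of $F$ itself, and their theorem implies that uniqueness is prevalent when $\alpha>1/2$ (see Corollary \ref{cor:above}).

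Below $1/2$, the closest results are recent. Hess-Childs and Rowan \cite{HR} constructed, for each $\alpha\in[0,1/2)$, a random divergence-free planar field of class $C^\alpha$ with almost sure non-uniqueness. Colombo, Hess-Childs and Rowan \cite{CHR} studied random multiscale fields. They proved uniqueness away from the zeros for $\alpha>1/2$, gave divergence-free counterexamples for $\alpha<1/2$, and explained the threshold by a central limit heuristic. They also stress, in \cite[Section 3]{CHR}, that Orlicz's theorem does not settle whether non-uniqueness is typical, and that a probabilistic answer depends on the choice of the measure.

Prevalence removes this choice, but it asks for more. A random counterexample must survive the addition of an \emph{arbitrary} deterministic field, which may be compressible and larger than the random one at every scale. To our knowledge, the prevalence of uniqueness for \eqref{eq:ode} had not been decided for continuous fields, nor for any $\alpha<1/2$.

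\subsection{Main results and open problems}

We first fix the function spaces and the notion of negligible set.

\begin{notation}
Let $\alpha\in(0,1)$.
\begin{itemize}
\item $\Cc$ is the space of continuous functions on $[0,1]\times\R$ that are $1$-periodic in $x$, with the supremum norm $\|\cdot\|$.
\item $\Cc^\alpha$ is the space of $F\in\Cc$ such that
\[
[F]_\alpha:=\sup_{t}\sup_{x\ne y}\frac{|F(t,x)-F(t,y)|}{|x-y|^\alpha}<\infty,
\]
with the norm $\|F\|+[F]_\alpha$.
\item $\Uc$ is the set of $F\in\Cc$ for which \eqref{eq:ode} has uniqueness. It is a $G_\delta$ set, by Lemma \ref{lem:open}.
\item A Borel subset $B$ of a Banach space is \emph{shy} if there is a compactly supported Borel probability measure $\mu$ such that $\mu(B-F)=0$ for every $F$ in the space. It is \emph{prevalent} if its complement is shy.
\item Two solutions \emph{merge} in an open set $W$ if, for some $s<t$, their graphs over $[s,t]$ lie in $W$, they differ at time $s$ and they agree at time $t$. They \emph{branch} in $W$ if instead they agree at $s$ and differ at $t$.
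\end{itemize}
\end{notation}

Our main result is the following.

\begin{theorem}\label{th:main}
\leavevmode
\begin{itemize}
\item[(i)] The set $\Uc$ is neither shy nor prevalent in $\Cc$. More precisely:
\begin{itemize}
\item[(a)] for every $\sigma$-compact $K\subset\Cc$, the set of $F$ such that $F+K\subset\Uc$ is a dense $G_\delta$ subset of $\Cc$;
\item[(b)] for every Borel probability measure $\mu$ on $\Cc$, there is a dense set of $F\in\Cc$ such that $F+G\notin\Uc$ for $\mu$-almost every $G$.
\end{itemize}
\item[(ii)] For $0<\alpha<1/2$, the set $\Uc\cap\Cc^\alpha$ is shy in $\Cc^\alpha$. More precisely, there is a random field $G$, whose law has compact support in $\Cc^\alpha$, with the following property. For every $F\in\Cc^\alpha$, almost surely, the equation $\dot x=(F+G)(t,x)$ has solutions that merge and solutions that branch in every non-empty open subset of $(0,1)\times\R$.
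\end{itemize}
\end{theorem}

The functions in $\Cc$ that are H\"older continuous in $(t,x)$, with any exponent, form a $\sigma$-compact set. Thus (i)-(a) has the following consequence.

\begin{corollary}\label{cor:universal}
There are fields $F\in\Cc$ of arbitrarily small norm such that $\dot x=F(t,x)+G(t,x)$ has uniqueness for every H\"older continuous $G\in\Cc$.
\end{corollary}

\begin{remark}
No additive perturbation $F=w(t)$ has this property: take $G(t,x)=\big|\sin\pi\big(x-\int_0^tw\big)\big|^{1/2}$.
\end{remark}

\begin{remark}
Together with Corollary \ref{cor:above}, Theorem \ref{th:main} gives the following picture.
\begin{center}
\begin{tabular}{l|c|c|c}
space & $\Cc$ & $\Cc^\alpha$, $0<\alpha<1/2$ & $\Cc^\alpha$, $1/2<\alpha<1$\\\hline
uniqueness is & neither shy nor prevalent & shy & prevalent
\end{tabular}
\end{center}
The field $G$ in (ii) belongs to the closure of the smooth functions in $\Cc^\alpha$. In this separable space, uniqueness is therefore both residual and shy.
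\end{remark}

We now describe the two proofs.

\vspace{2pt}
\emph{Setting (i).} To keep two solutions apart, it is enough to place a thin repelling channel between them. A field $F$ of size $A$ can maintain such a channel only if the slope of the channel is within $A$ of the unknown value of $G$. We therefore draw channels with all relevant slopes, along an arrangement of lines. At each node of the arrangement we switch $F$ off for a very short time. The displacement during this time reveals the value of $G$, and leads to an outgoing channel with a suitable slope. Repelling channels can neither cross nor merge, so those that reach the same node are placed side by side. Their number grows at each step, but there are finitely many steps, and the duration of the pauses is chosen last.

\vspace{2pt}
\emph{Setting (ii).} The random field has two parts. The first depends only on time. It averages out the drift, in the sense that the conditional expectation of the terminal position is a bi-Lipschitz function of the current position. This function is a Zvonkin transform, and it turns the distance between two solutions into a non-negative martingale. The second part oscillates in space and gives a lower bound on the variance of this martingale, whatever $F$ is. Test functions adapted to each scale then force the martingale to hit zero.

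The last step is modelled on the Yamada--Watanabe method \cite{YW} and on the coalescence criterion of Harris \cite{Har} for flows that are white in time. A Zvonkin transform and the Yamada--Watanabe method are also combined by Lucertini, Menozzi and Pagliarani \cite{LMP}, to prove uniqueness for a scalar equation with a random source. Here the test functions are concave and the conclusion is the opposite one.

\vspace{2pt}
\emph{The critical exponent and systems.} We do not decide the case $\alpha=1/2$. Statement (i)-(b) extends to systems, so uniqueness is not prevalent among continuous fields in any dimension (Remark \ref{rem:systems}). The proofs of (i)-(a) and (ii) use the order of the real line, and we do not know whether these statements hold for systems.

\vspace{2pt}
Section \ref{sec:prel} collects elementary facts on scalar equations and the result of \cite{GGe}. Section \ref{sec:cont} proves Theorem \ref{th:main}-(i), with the two constructions given in Sections \ref{sec:repel} and \ref{sec:attract}. Section \ref{sec:hol} proves Theorem \ref{th:main}-(ii), with the estimate on the Zvonkin transform deferred to Section \ref{sec:zv}.

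\section{Preliminaries}\label{sec:prel}

\subsection{Barriers and maximal solutions}

\begin{lemma}\label{lem:barrier}
Let $b$ be continuous, let $\dot x=b(r,x)$ on $[s,t]$, and let $\gamma\in C^1([s,t])$ satisfy $\dot\gamma(r)>b(r,\gamma(r))$ for all $r$. If $x(s)\le\gamma(s)$, then $x\le\gamma$ on $[s,t]$. The same holds with all inequalities reversed.
\end{lemma}
\begin{proof}
The function $\gamma-x$ has positive derivative at each of its zeros.
\end{proof}

\begin{lemma}\label{lem:two}
Let $[b]_\alpha\le L$ and let $g$ be continuous. Suppose that $\dot x=b(r,x)$ and $\dot y=b(r,y)+g(r)$ on $[s,t]$. Let $\rho>0$ satisfy
\[
|y(s)-x(s)|+\int_s^t|g|\le3\rho,\qquad \eps:=4L(t-s)\rho^{\alpha-1}<1 .
\]
Then
\[
\Big|y(t)-x(t)-\Big(y(s)-x(s)+\int_s^tg\Big)\Big|\le\eps\rho .
\]
\end{lemma}
\begin{proof}
As long as $|y-x|\le4\rho$, the integral of $|b(r,y)-b(r,x)|$ is at most $L(t-s)(4\rho)^\alpha\le\eps\rho<\rho$. Hence $|y-x|$ never reaches $4\rho$, and the bound follows.
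\end{proof}

For $b\in\Cc$ and $s\le t$, let $X_{s,t}(x)$ be the value at time $t$ of the maximal solution of $\dot x=b(t,x)$ starting from $x$ at time $s$. We use the following classical facts (see \cite[Chapter III]{Hart}). The map $(b,x)\mapsto X_{s,t}(x)$ is non-decreasing in both arguments, and it depends only on the restriction of $b$ to $[s,t]\times\R$. It is upper semicontinuous, hence Borel. Finally, $X_{s,t}=X_{r,t}\circ X_{s,r}$ for $s\le r\le t$.

The time reversal $RF(t,x):=-F(1-t,x)$ is a linear isometric involution of $\Cc$ and of $\Cc^\alpha$. It exchanges merging and branching. For $\delta>0$, let $\Oc_\delta$ be the set of $F\in\Cc$ for which there are no solutions $x,y$ of \eqref{eq:ode} and times $s<t$ such that
\begin{equation}\label{eq:meet}
y(s)-x(s)\ge\delta,\qquad x(t)=y(t).
\end{equation}

\begin{lemma}\label{lem:open}
Each $\Oc_\delta$ is open in $\Cc$, and $\Uc=\bigcap_{m\ge1}(\Oc_{1/m}\cap R\Oc_{1/m})$.
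\end{lemma}
\begin{proof}
The identity follows from the definitions. Let $F_n\to F$ with $F_n\notin\Oc_\delta$, and let $x_n,y_n,s_n,t_n$ satisfy \eqref{eq:meet}. By periodicity we may assume $x_n(t_n)\in[0,1]$. By the Arzel\`a--Ascoli theorem, a subsequence converges to solutions and times that satisfy \eqref{eq:meet} for $F$.
\end{proof}

\subsection{Regularization by fractional noise}

This subsection only serves to show that the threshold $1/2$ is sharp. For $H\in(1,2)$, set $B^H_t=\int_0^tw_s\,ds$, where $w$ is a fractional Brownian motion of index $H-1$. The following is a special case of \cite[Theorem 1.4, (i) and (iii)]{GGe}, with $d=1$ and $q=2$.

\begin{theorem}\label{th:GG}
Let $H\in(1,2)$, $1-1/(2H)<\alpha<1$ and $F\in\Cc^\alpha$. For each $x_0$, almost surely, the equation $x(t)=x_0+\int_0^tF(s,x(s))\,ds+B^H_t$ has exactly one solution. Moreover, these solutions form a continuous stochastic flow of diffeomorphisms $\Phi_t(x_0)$.
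\end{theorem}

\begin{corollary}\label{cor:above}
For $1/2<\alpha<1$, the set $\Uc\cap\Cc^\alpha$ is prevalent in $\Cc^\alpha$.
\end{corollary}
\begin{proof}
Take $H>1$ with $\alpha>1-1/(2H)$, and fix $F\in\Cc^\alpha$. Almost surely the flow $\Phi$ exists and uniqueness holds from every rational $x_0$. Let $y$ be any solution for the field $F+w$, and suppose that the continuous function $\Phi_t^{-1}(y(t))$ is not constant. Then it takes a rational value $x_0$ at some time $t_1$, and another value at a later time. Following $\Phi_\cdot(x_0)$ up to $t_1$ and $y$ afterwards gives a second solution from $x_0$, a contradiction. So $F+w\in\Uc$ almost surely. It remains to condition $w$ on a compact subset of $C([0,1])$ of positive probability.
\end{proof}

\section{Continuous setting}\label{sec:cont}

In this section $K\subset\Cc$ is compact, unless otherwise stated. We fix an integer $M\ge1$ and a non-decreasing function $\omega$, with $\omega(0+)=0$, such that every $G\in K$ satisfies
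\[
\|G\|\le M,\qquad |G(t,x)-G(s,y)|\le\omega\big(\max(|t-s|,|x-y|)\big).
\]

\subsection{Preliminary constructions}\label{sec:walls}

Both of our fields are built from data of the following form:
\begin{itemize}
\item a finite or infinite sequence of times $t_0<t_1<\cdots$ in $[0,1]$;
\item numbers $0<\tau_i<t_{i+1}-t_i$, $0<\eta_i\le1/2$ and $1\ge A_0\ge A_1\ge\dots>0$;
\item for each $i$, a non-empty family of pairwise disjoint segments, called \emph{walls}, which join the line $\{t=t_i+\tau_i\}$ to the line $\{t=t_{i+1}\}$. Each wall has a label $A_i$ or $-A_i$. The labelled family is invariant under $x\mapsto x+1$, and finite modulo this translation.
\end{itemize}
For $t\in[t_i+\tau_i,t_{i+1}]$, let $F$ equal the label on each wall and be affine in $x$ between consecutive walls. Set $F(t_0,\cdot)=0$. For $t\in[t_i,t_i+\tau_i]$, set
\[
F(t,x)=\varrho_i(t-t_i)F(t_i,x)+\varrho_i(t_i+\tau_i-t)F(t_i+\tau_i,x),\qquad \varrho_i(r)=\Big(1-\frac r{\eta_i\tau_i}\Big)^+ .
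\]
Then $F$ is continuous and periodic, $|F|\le A_0$, and $|F|\le A_{i-1}$ for $t\ge t_i$, $i\geq1$. Moreover,
\begin{equation}\label{eq:pause}
\int_{t_i}^{t_i+\tau_i}\sup_x|F(t,x)|\,dt\le\eta_i\tau_i .
\end{equation}

The walls will come in pairs. To \emph{connect} an interval $[a,b]$ at time $t_i+\tau_i$ to an interval $[a',b']$ at time $t_{i+1}$ means to draw a \emph{lower wall} from $a$ to $a'$ and an \emph{upper wall} from $b$ to $b'$. We call $[a,b]$ a \emph{departure gate} and $[a',b']$ an \emph{arrival gate}. The walls are disjoint if the gates at each end are pairwise disjoint and are connected in increasing order.

\begin{lemma}\label{lem:pause}
Assume $\omega((2M+3)\tau_i)<\eta_i$. Let $G\in K$, $z\in\R$, $c=G(t_i,z)$ and $|a-z|\le\tau_i$. If $\dot x=(F+G)(t,x)$, then for $t\in[t_i,t_i+\tau_i]$,
\begin{align*}
x(t_i)\le a\ &\Longrightarrow\ x(t)\le a+c(t-t_i)+2\eta_i\tau_i,\\
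x(t_i)\ge a\ &\Longrightarrow\ x(t)\ge a+c(t-t_i)-2\eta_i\tau_i .
\end{align*}
\end{lemma}
\begin{proof}
Let $\gamma(t)=a+(c+\eta_i)(t-t_i)+\int_{t_i}^t\sup_x|F(r,x)|\,dr$. By \eqref{eq:pause}, $|\gamma-z|\le(M+2)\tau_i$. Hence $G(t,\gamma(t))<c+\eta_i$, and Lemma \ref{lem:barrier} gives $x\le\gamma$. The second implication is symmetric.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}-(i)}

We need two propositions, which are proved in Sections \ref{sec:repel} and \ref{sec:attract}.

\begin{proposition}\label{prop:repel}
For any $A\in(0,1]$ and $\delta>0$, there is $F\in\Cc$ such that $\|F\|\le A$ and $F+K\subset\Oc_\delta$.
\end{proposition}

\begin{proposition}\label{prop:attract}
Let $\mu$ be a Borel probability measure on $\Cc$, let $0\le s<s'\le1$, and let $A,p\in(0,1]$. There are $F\in\Cc$ and a Borel set $K'\subset K$ with the following properties:
\begin{itemize}
\item $\|F\|\le A$, and $F$ vanishes for $t\notin(s,s')$;
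\item $\mu(K\setminus K')\le p$;
\item for each $G\in K'$, two solutions of $\dot x=(F+G)(t,x)$ differ at time $s$ and meet before or at time $s'$.
\end{itemize}
\end{proposition}

\paragraph{First step: proof of (a)}
For compact $K$, the set $\{F:F+K\subset\Oc_\delta\}$ is open, because $\Oc_\delta$ is open. It is dense, by Proposition \ref{prop:repel} applied to the compact sets $F_0+K$, $F_0\in\Cc$. By time reversal, the same holds with $R\Oc_\delta$ in place of $\Oc_\delta$. Statement (a) follows from Lemma \ref{lem:open} and Baire's theorem. Taking for $K$ the support of a compactly supported measure shows that $\Uc$ is not shy.

\paragraph{Second step: proof of (b)}
Choose disjoint intervals $[s_n,s_n']\subset[0,1]$ and, by tightness, compact sets $K_n$ with $\mu(K_n)\ge1-1/n$. Let $F_n$ be given by Proposition \ref{prop:attract} for $K_n$ and $[s_n,s_n']$, with amplitude $A/n$ and $p=1/n$. Then $F=\sum_nF_n$ belongs to $\Cc$, satisfies $\|F\|\le A$, and equals $F_n$ for $t\in[s_n,s_n']$. Hence $\mu\{G:F+G\notin\Uc\}\ge1-2/n$ for every $n$. Density follows by applying this to the translates of $\mu$. In particular, the complement of $\Uc$ is not shy. \qed

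\subsection{Proof of Proposition \ref{prop:repel}}\label{sec:repel}

\paragraph{An arrangement of lines}
Choose an integer $m>6/A$ and set
\[
\sigma=1/m,\qquad S=\sigma\Z\cap[-M,M],\qquad Q=(2mM)!,\qquad\kappa=\sigma/Q .
\]
Next choose an integer $n$ so large that $\Delta=1/n$ and $\theta=\Delta/Q$ satisfy
\begin{equation}\label{eq:Delta}
(2M+4)\Delta\le\delta,\qquad\omega((M+1)\theta)\le\kappa .
\end{equation}
Let $t_i=i\theta$ for $0\le i\le i_*:=nQ$. Consider the $1$-periodic family of lines
\[
x=j\sigma\Delta+vt,\qquad j\in\Z,\quad v\in S .
\]
Let $\Nc_i$ be the set of their positions at time $t_i$, which we call \emph{nodes}. For $z\in\Nc_i$, let $S_i(z)$ be the set of slopes of the lines through $(t_i,z)$. The following properties hold.
\begin{itemize}
\item[(N1)] $\Nc_i\subset\sigma\theta\Z$.
\item[(N2)] If $v\in S_i(z)$, then $z+v\theta\in\Nc_{i+1}$ and $v\in S_{i+1}(z+v\theta)$.
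\item[(N3)] If $z<z'$, $v\in S_i(z)$ and $v'\in S_i(z')$, then $z+v\theta\le z'+v'\theta$.
\item[(N4)] If $Q$ divides $i$, then $\Nc_i=\sigma\Delta\Z$ and $S_i(z)=S$.
\end{itemize}
Only (N3) needs a comment. Two lines with slopes $k\sigma\ne k'\sigma$ meet at a time in $\frac{\Delta}{k-k'}\Z$. Since $k-k'$ divides $Q$, this time lies in $\theta\Z$.

\paragraph{Gates and walls}
Define
\[
\eta_0=\frac\kappa8,\qquad q_i=\frac{(2mM+1)(M+2)}{\eta_i},\qquad\eta_{i+1}=\frac\kappa{8q_i}<\eta_i .
\]
Only now choose $\tau>0$, so small that
\begin{equation}\label{eq:tau}
\omega((2M+3)\tau)<\eta_{i_*},\qquad(4M+4)\tau\le\sigma\theta .
\end{equation}
We use the construction of Section \ref{sec:walls} with $\tau_i=\tau$ and $A_i=A$.

Let $i<i_*$. The departure gates of a node $z\in\Nc_i$ are the intervals
\[
z+\tau\,[2l\eta_i,(2l+1)\eta_i],\qquad l\in\Z,\quad[2l\eta_i,(2l+1)\eta_i]\subset[-M-1,M+1].
\]
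By (N1) and \eqref{eq:tau}, all departure gates at time $t_i+\tau$ are disjoint, and they are ordered first by $z$ and then by $l$. To each of them we assign the element $v$ of $S_i(z)$ nearest to $2l\eta_i$, the smaller one in case of a tie. We call $z+v\theta$ its \emph{destination}. Since $v$ is non-decreasing in $l$, (N3) shows that the destination is a non-decreasing function of the gate.

Each node has at most $(M+2)/\eta_i$ departure gates, and at most $2mM+1$ lines pass through a given destination. So at most $q_i$ gates have the same destination $z'$. We connect the $r$-th of them, counted from the left, to the arrival gate
\[
z'+\tau\,[8(r-1)\eta_{i+1},(8r-1)\eta_{i+1}]\subset[z',z'+\kappa\tau].
\]
The arrival gates are disjoint, have length $7\eta_{i+1}\tau$, and are in the same order as the departure gates. We label the lower walls $-A$ and the upper walls $A$. This defines $F\in\Cc$ with $\|F\|\le A$.

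Consider a wall of a gate with node $z$ and assigned slope $v$. It starts within $(M+1)\tau$ of $z$, and it ends within $\tau$ of $z+v\theta$. By \eqref{eq:tau} and \eqref{eq:Delta}, for every $G\in K$,
\begin{equation}\label{eq:slope}
|\text{slope of the wall}-v|\le\frac{(2M+2)\tau}{\theta-\tau}\le\sigma,\qquad|G-G(t_i,z)|\le\kappa\ \text{ on the wall}.
\end{equation}

\paragraph{Propagation of a gap}
Fix $G\in K$ and two solutions $x,y$ for the field $F+G$. Let $\bar\imath\in\{0,\dots,Q-1\}$ be the remainder of $i$ modulo $Q$. We say that the pair is \emph{separated at step $i$} if there are $z\in\Nc_i$ and an interval $[a,a+7\eta_i\tau]\subset[z,z+\kappa\tau]$ such that
\begin{equation}\label{eq:sep}
x(t_i)\le a,\qquad y(t_i)\ge a+7\eta_i\tau,\qquad\dist\big(G(t_i,z),S_i(z)\big)\le\frac\sigma2+3\kappa\,\bar\imath .
\end{equation}
We claim that, if this holds for some $i<i_*$, then $x<y$ on $[t_i,t_{i+1}]$ and the pair is separated at step $i+1$.

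Let $c=G(t_i,z)$. By Lemma \ref{lem:pause}, on $[t_i,t_i+\tau]$ we have
\[
x(t)\le a+c(t-t_i)+2\eta_i\tau<a+c(t-t_i)+5\eta_i\tau\le y(t).
\]
Thus $[x(t_i+\tau),y(t_i+\tau)]$ contains $z+\tau I$, where $I\subset[c,c+\kappa]$ is a closed interval of length $3\eta_i$. Such an interval contains some $[2l\eta_i,(2l+1)\eta_i]$. So a departure gate of $z$ lies between the two solutions. Its slope $v$ satisfies
\begin{equation}\label{eq:v}
|v-c|\le\dist(c,S_i(z))+2\kappa\le\frac\sigma2+3\kappa\,\bar\imath+2\kappa\le4\sigma .
\end{equation}
By \eqref{eq:slope}, on each wall of this gate, $G$ differs from the slope of the wall by at most $6\sigma<A$. Therefore $F+G$ is smaller than the slope on the lower wall, and larger than the slope on the upper wall. By Lemma \ref{lem:barrier}, $x$ stays below the lower wall and $y$ stays above the upper wall. This gives the first two conditions in \eqref{eq:sep} at step $i+1$, with the node $z'=z+v\theta$.

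It remains to check the third condition. If $Q$ divides $i+1$, it follows from (N4). Otherwise (N2), \eqref{eq:Delta} and \eqref{eq:v} give
\[
\dist\big(G(t_{i+1},z'),S_{i+1}(z')\big)\le|G(t_{i+1},z')-c|+|c-v|\le\frac\sigma2+3\kappa(\bar\imath+1).
\]
The claim is proved.

\paragraph{Conclusion}
Suppose that $y(s)-x(s)\ge\delta$, and let $t_i$ be the first multiple of $\Delta$ in $[s,1]$. Since $\|F+G\|\le M+1$, \eqref{eq:Delta} gives $y-x\ge2\Delta$ on $[s,t_i]$. By (N4), the interval $[x(t_i),y(t_i)]$ contains $[z,z+\kappa\tau]$ for some $z\in\Nc_i$, and the pair is separated at step $i$. By the claim, $x<y$ up to time $1$. Hence $F+G\in\Oc_\delta$. \qed

\subsection{Proof of Proposition \ref{prop:attract}}\label{sec:attract}

Here the channels are attracting, and there are infinitely many steps. Set $t_0=s$, $\Nc_0=\Z$, $A_k=2^{-k}A$ and $\sigma_k=A_k/3$. Suppose that $t_k$ and a $1$-periodic set $\Nc_k$, finite modulo $1$, have been defined. We make the following choices, in this order.
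\begin{itemize}
\item We take a translate $\Theta_k$ of $\sigma_k\Z$ that contains no atom of the laws of $G(t_k,z)$ under $\mu$, for $z\in\Nc_k$. This is possible because there are countably many atoms.
\item We take $\eta_k\in(0,\sigma_k/8]$ so small that the set
\[
B_k=\{G:\dist(G(t_k,z),\Theta_k)\le4\eta_k\text{ for some }z\in\Nc_k\}
\]
satisfies $\mu(B_k)\le2^{-k-1}p$.
\item We take $\tau_k>0$ such that $\omega((2M+3)\tau_k)<\eta_k$ and distinct points of $\Nc_k$ are more than $(4M+6)\tau_k$ apart. We also require $\tau_0\le(s'-s)/4$ and, for $k\ge1$, $\tau_k\le\tau_{k-1}/2$.
\item We let $V_k$ be the set of midpoints of the intervals between consecutive points of $\Theta_k$ whose closures meet $[-M,M]$. We set
\[
\rho_k=\eta_k\tau_k,\qquad t_{k+1}=t_k+2\tau_k,\qquad\Nc_{k+1}=\Nc_k+2\tau_kV_k .
\]
\end{itemize}
The times $t_k$ increase to some $t_\infty\le s'$. For $z\in\Nc_k$ and $v\in V_k$, connect the departure gate
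\[
z+\tau_k\big[v-\tfrac{\sigma_k}2+\eta_k,\ v+\tfrac{\sigma_k}2-\eta_k\big]
\]
to the arrival gate $z+2\tau_kv+[-\rho_{k+1},\rho_{k+1}]$. Since $\rho_{k+1}\le\sigma_k\tau_k/32$, the gates at each end are disjoint and in the same order. The two walls have slopes within $\sigma_k/2$ of $v$, and they stay within $(2M+3)\tau_k$ of $z$. We label the lower walls $A_k$ and the upper walls $-A_k$. Let $F$ be the resulting field, extended by zero for $t\notin[t_0,t_\infty)$. It is continuous at $t_\infty$ because $A_k\to0$.

Let $K'=K\setminus\bigcup_kB_k$, so that $\mu(K\setminus K')\le p$. Take $G\in K'$ and a solution $x$ with $|x(t_k)-z|\le\rho_k$ for some $z\in\Nc_k$. Let $c=G(t_k,z)$, and let $v\in V_k$ satisfy $|c-v|<\sigma_k/2-4\eta_k$. By Lemma \ref{lem:pause},
\[
|x(t_k+\tau_k)-z-c\tau_k|\le3\eta_k\tau_k ,
\]
so $x(t_k+\tau_k)$ lies in the departure gate of $(z,v)$. On the walls of this gate, $G$ differs from the slope by at most $\eta_k+\sigma_k<A_k$. By Lemma \ref{lem:barrier}, $x$ stays between the two walls. Hence $x(t_{k+1})$ is within $\rho_{k+1}$ of $z+2\tau_kv$, a point which depends only on $z$ and $G$.

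By induction, any two solutions starting in $[-\rho_0,\rho_0]$ at time $s$ are at most $2\rho_k$ apart at time $t_k$. They therefore meet at time $t_\infty$. \qed

\begin{remark}\label{rem:systems}
Proposition \ref{prop:attract}, and hence Theorem \ref{th:main}-(i)-(b), also holds for continuous periodic fields on $[0,1]\times\R^d$. Use the maximum norm on $\R^d$. Construct a scalar field $f$ as above, with $\Theta_k$ and $B_k$ now referring to all the numbers $G_j(t_k,z)$, for $z\in\Nc_k^d$ and $1\le j\le d$. Set $F(t,x)=(f(t,x_1),\dots,f(t,x_d))$. A solution that is within $\rho_k$ of $z$ at time $t_k$ stays within $(2M+3)\tau_k$ of $z$ up to time $t_{k+1}$. So each coordinate solves $\dot x_j=f(t,x_j)+g_j(t)$ with $|g_j-G_j(t_k,z)|<\eta_k$, and the argument applies coordinate by coordinate.
\end{remark}

\section{H\"older setting}\label{sec:hol}

In this section we fix $\alpha\in(0,1/2)$ and an exponent $\beta$ with
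\begin{equation}\label{eq:beta}
\alpha<\beta<\min\Big(\frac12,\frac\alpha{1-\alpha}\Big).
\end{equation}
In particular, $\nu:=1-(1+\beta)(1-\alpha)$ is positive.

\subsection{The random perturbation}

For $n\ge5$, set
\[
h_n=2^{-n},\qquad r_n=h_n^{1+\beta},\qquad N_n=\lceil2^n/n\rceil,\qquad\ell_n=1/N_n .
\]
Then $nh_n/2\le\ell_n\le nh_n$ and $\ell_n\le2\ell_{n+1}$. Let $\chi\ge0$ be smooth, supported in $(0,1)$, symmetric about $1/2$, and of integral one. Let $\phi:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $0\le j<2^n$ and $k\in\Z/N_n\Z$, define
\[
I_{n,j}=[jh_n,(j+1)h_n],\qquad\chi_{n,j}(t)=\chi(2^nt-j),\qquad\phi_{n,k}(x)=\phi\big(\dist(x,k\ell_n+\Z)/\ell_n\big).
\]
Let the \emph{coefficients} $\zeta_{n,j}$ and $\xi_{n,j,k}$ be independent and uniform on $[-1,1]$, and set
\begin{equation}\label{eq:G}
G(t,x)=\sum_{n\ge5}h_n^\beta\sum_j\chi_{n,j}(t)\Big(\zeta_{n,j}+\sum_k\xi_{n,j,k}\,\phi_{n,k}(x)\Big).
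\end{equation}
The $n$-th term has supremum norm $O(h_n^\beta)$ and Lipschitz constant $O(h_n^{\beta-1})$ in $x$. Its $\Cc^\alpha$ norm is therefore $O(h_n^{\beta-\alpha})$, uniformly in the coefficients. So $G$ is a continuous function from a compact product of intervals to $\Cc^\alpha$, and its law has compact support. By symmetry, $RG$ has the same law as $G$.

Fix $F\in\Cc^\alpha$ and write $b=F+G$. There is a constant $L\ge1$ such that $\|b\|\le L$ and $[b]_\alpha\le L$ for all values of the coefficients. Set $\eps_n=16Lh_n^\nu$. Let $n_0\ge5$ be any integer so large that
\begin{equation}\label{eq:n0}
\eps_{n_0}\le\frac12,\qquad\prod_{n\ge n_0}(1-\eps_n)^2\ge\frac12,\qquad2Lh_n\le\ell_n\le\frac1{14}\quad\text{for all }n\ge n_0 .
\end{equation}

\begin{remark}\label{rem:use}
We have $8Lh_nr_{n+1}^{\alpha-1}\le\eps_n$. Hence, for $n\ge n_0$, Lemma \ref{lem:two} applies on every time interval of length at most $2h_n$ and for every $\rho\ge r_{n+1}$, with error at most $\eps_n\rho$.
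\end{remark}

\subsection{Proof of Theorem \ref{th:main}-(ii)}

Let $J=[s_0,T]$ be one of the intervals $I_{n_0,j}$. We will prove that, for every $x\in\R$,
\begin{equation}\label{eq:goal}
\lim_{z\downarrow0}\Pb\big(X_{s_0,T}(x+z)=X_{s_0,T}(x)\big)=1 .
\end{equation}
This is enough. Indeed, the event in \eqref{eq:goal} increases as $z$ decreases. So, almost surely, for all large $n_0$, all such $J$ and all rational $x$, it occurs for all small $z$. The two solutions stay within $z+Lh_{n_0}$ of $x$ on $J$. Hence solutions merge in every non-empty open set. Applying this to $RF$, and using that $RG$ has the law of $G$, gives the statement on branching.

\paragraph{First step: Zvonkin transform}
We say that the coefficients $\zeta_{n,j}$ and $\xi_{n,j,k}$ \emph{start} at time $jh_n$. Let $\Fc_t$ be generated by the coefficients that start strictly before $t$. The restriction of $b$ to $[0,t]\times\R$ is $\Fc_t$-measurable. For $t\in J$, define
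\[
u_t(x)=\Eb\big[X_{t,T}(x)\,\big|\,\Fc_t\big]
\]
by integrating over all the coefficients that start at or after $t$. The function $u_t$ is non-decreasing, and it does not depend on the coefficients with $I_{n,j}\subset[0,t]$. By the flow property and Fubini's theorem,
\begin{equation}\label{eq:tower}
u_s(x)=\Eb\big[u_t(X_{s,t}(x))\,\big|\,\Fc_s\big],\qquad s_0\le s\le t\le T .
\end{equation}
The following estimate is proved in Section \ref{sec:zv}.

\begin{proposition}\label{prop:zv}
For all values of the coefficients, all $t\in J$, all $x\in\R$ and all $z>0$,
\[
\tfrac12z\le u_t(x+z)-u_t(x)\le2z .
\]
\end{proposition}

Fix $x\in\R$ and $z>0$. For $t\in J$, set
\[
X_t=X_{s_0,t}(x),\qquad X_t'=X_{s_0,t}(x+z),\qquad D_t=X_t'-X_t,\qquad Y_t=u_t(X_t')-u_t(X_t).
\]
By \eqref{eq:tower} and Proposition \ref{prop:zv}, $Y$ is a non-negative martingale and
\begin{equation}\label{eq:comp}
\tfrac12D_t\le Y_t\le2D_t .
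\end{equation}

\paragraph{Second step: lower bound on the variance}
Let $n\ge n_0$ and $I_{n,j}=[t,t']\subset J$, and set $B_{n,j}=\{4\ell_n\le D_t\le11\ell_n\}$. We claim that
\begin{equation}\label{eq:var}
\Var(Y_{t'}\mid\Fc_t)\ge r_n^2/128\qquad\text{on }B_{n,j}.
\end{equation}
Condition on $\Fc_t$ and assume that $B_{n,j}$ occurs. Choose $k\in\Z$ with $|X_t'-k\ell_n|\le\ell_n/2$. Freeze all the coefficients except $\xi=\xi_{n,j,k}$.

On $[t,t']$, any solution moves by at most $Lh_n\le\ell_n/2$. So, for every $\xi\in[-1,1]$, any solution from $X_t'$ stays in $\{\phi_{n,k}=1\}$. Any solution from $X_t$ stays in $[k\ell_n-12\ell_n,k\ell_n-3\ell_n]$, where $\phi_{n,k}=0$ because $14\ell_n\le1$. Consequently $X_{t'}$ does not depend on $\xi$. Neither does $u_{t'}$.

On the other hand, replacing $\xi$ by $\xi'$ adds the source $(\xi'-\xi)h_n^\beta\chi_{n,j}$ to the equation for $X'$. This source has integral $(\xi'-\xi)r_n$. If $\xi'-\xi\ge1$, then Remark \ref{rem:use} with $\rho=r_n$ shows that $X'_{t'}$ increases by at least $r_n/2$. By Proposition \ref{prop:zv}, $Y_{t'}$ increases by at least $r_n/4$. Two independent copies of $\xi$ differ by at least $1$ with probability $1/4$. Hence the variance of $Y_{t'}$ in $\xi$ is at least $\frac12\cdot\frac14\cdot(r_n/4)^2$. Averaging over the frozen coefficients gives \eqref{eq:var}.

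\paragraph{Third step: concave test functions}
For $y\ge0$, let $\varphi_n(y)=\ell_n^2(1-e^{-y/\ell_n})$. This function is concave, and
\[
0\le\varphi_n(y)\le\ell_n\min(y,\ell_n),\qquad\varphi_n''\le-e^{-24}\ \text{ on }[0,24\ell_n].
\]
On $B_{n,j}$ we have $D_t,D_{t'}\le12\ell_n$, so $Y_t,Y_{t'}\le24\ell_n$ by \eqref{eq:comp}. We use Taylor's formula and \eqref{eq:var} on $B_{n,j}$, and Jensen's inequality on its complement. With $c_0=e^{-24}/256$, this gives
\[
\Eb[\varphi_n(Y_{t'})]\le\Eb[\varphi_n(Y_t)]-c_0\,r_n^2\,\Pb(B_{n,j}).
\]
Summing over the intervals $I_{n,j}\subset J$ and using $Y_{s_0}\le2z$, we obtain
\begin{equation}\label{eq:occ}
h_n\sum_j\Pb(B_{n,j})\le\frac{h_n\ell_n\min(2z,\ell_n)}{c_0\,r_n^2}=:a_n(z).
\end{equation}
For each $n$, $a_n(z)\to0$ as $z\downarrow0$. Moreover $a_n(z)\le c_0^{-1}n^2h_n^{1-2\beta}$, which is summable because $\beta<1/2$. Hence $\sum_na_n(z)\to0$.

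The intervals $[5\ell_n,10\ell_n]$, $n\ge n_0$, cover $(0,10\ell_{n_0}]$. If $D_s\in[5\ell_n,10\ell_n]$ for some $s\in I_{n,j}$, then $B_{n,j}$ occurs, since $|\dot D|\le2L$. Furthermore, \eqref{eq:comp} gives $\Eb[D_s]\le4z$. By \eqref{eq:occ} and Markov's inequality,
\[
\Eb\big[\Leb\{s\in J:D_s>0\}\big]\le\sum_{n\ge n_0}a_n(z)+\frac{4z\,h_{n_0}}{10\ell_{n_0}}\ \longrightarrow\ 0\qquad\text{as }z\downarrow0 .
\]
By the flow property, $D$ stays at zero once it vanishes. So the left-hand side is at least $h_{n_0}\Pb(D_T>0)$. This proves \eqref{eq:goal}, and with it Theorem \ref{th:main}-(ii). \qed

\subsection{Proof of Proposition \ref{prop:zv}}\label{sec:zv}

Set $\lambda_n=\prod_{n_0\le k<n}(1-\eps_k)^2$, so that $\lambda_n\ge1/2$ by \eqref{eq:n0}. We prove, by induction on $n>n_0$, that
\begin{equation}\label{eq:ind}
\lambda_nz\le u_s(x+z)-u_s(x)\le z/\lambda_n\qquad\text{for all }z\ge r_n,
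\end{equation}
for all $s\in J$, all $x\in\R$ and all values of the coefficients. Since $r_n\to0$, this implies the proposition.

Let $n\ge n_0$, and assume \eqref{eq:ind} if $n>n_0$. We prove it with $n+1$ in place of $n$. As $r_n\ge2r_{n+1}$, every length $z\ge r_{n+1}$ is a sum of lengths in $[r_{n+1},r_n]$. So we may assume that $z\in[r_{n+1},r_n]$.

Suppose first that $T-s\le2h_n$, which is always the case when $n=n_0$. Remark \ref{rem:use} with $\rho=z$ gives
\[
|X_{s,T}(x+z)-X_{s,T}(x)-z|\le\eps_nz ,
\]
and the claim follows by taking the conditional expectation.

Suppose now that $T-s>2h_n$. Let $I_{n,j}$ be the first interval of length $h_n$ that starts at or after $s$, and let $t$ be its right endpoint. Then $t<s+2h_n<T$. Freeze all the coefficients except $\zeta=\zeta_{n,j}$, and write $\Psi(x,\zeta)=X_{s,t}(x)$. We allow $\zeta$ to take any real value, which does not change $[b]_\alpha$. The function $u_t$ does not depend on $\zeta$.

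Replacing $\zeta$ by $\zeta+a$ adds the source $ah_n^\beta\chi_{n,j}$, whose integral is $ar_n$. Set $a_\pm=(1\pm\eps_n)z/r_n$. Remark \ref{rem:use} with $\rho=z$ gives
\begin{equation}\label{eq:sand}
\Psi(x,\zeta+a_-)\le\Psi(x+z,\zeta)\le\Psi(x,\zeta+a_+).
\end{equation}
The same remark with $\rho=r_n$ gives, for every $y\in\R$,
\[
|\Psi(x,y+1)-\Psi(x,y-1)-2r_n|\le\eps_nr_n .
\]
In particular $\Psi(x,y+1)-\Psi(x,y-1)\ge r_n$, so the induction hypothesis applies to $u_t$ at these two points. The non-decreasing function $\psi(\zeta):=u_t(\Psi(x,\zeta))$ therefore satisfies
\begin{equation}\label{eq:psi}
2r_n(1-\eps_n)\lambda_n\le\psi(y+1)-\psi(y-1)\le2r_n(1+\eps_n)/\lambda_n .
\end{equation}
For every $a>0$ we have the identity
\[
\frac12\int_{-1}^1\big(\psi(\zeta+a)-\psi(\zeta)\big)\,d\zeta=\frac12\int_0^a\big(\psi(y+1)-\psi(y-1)\big)\,dy .
\]
We apply it with $a=a_\pm$. By \eqref{eq:sand}, \eqref{eq:psi} and the monotonicity of $u_t$,
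\[
(1-\eps_n)^2\lambda_nz\le\frac12\int_{-1}^1\Big(u_t\big(\Psi(x+z,\zeta)\big)-u_t\big(\Psi(x,\zeta)\big)\Big)\,d\zeta\le\frac{(1+\eps_n)^2}{\lambda_n}\,z .
\]
The left-hand side equals $\lambda_{n+1}z$, and the right-hand side is at most $z/\lambda_{n+1}$. The coefficient $\zeta$ starts at or after $s$, so it is among those integrated out in \eqref{eq:tower}. Integrating over the others gives \eqref{eq:ind} for $n+1$. \qed

\end{document}
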